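\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\title{Lifting Elementary Abelian Covers by Counting Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang's branch cycle criterion decides whether a $(\Z/p)^n$-extension of $k[[t]]$ lifts to characteristic $0$, in terms of the branch points shared by lifts of its $p$-cyclic subextensions. We give a short, self-contained proof. Each nontrivial element of the group is weighted by the number of fixed points it must have in a lift. The criterion then says that the branch loci overlap exactly as the complements of the corresponding index $p$ subgroups do. Necessity is a count of fixed points, and sufficiency follows from inclusion-exclusion and one discriminant.
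\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $k$ be an algebraically closed field of characteristic $p$. The lifting problem asks which Galois covers of smooth curves over $k$ are reductions of Galois covers of smooth curves in characteristic $0$. The answer depends only on the extensions $k[[z]]/k[[t]]$ at the ramification points. Cyclic extensions always lift, but extensions with group $G=(\Z/p)^n$ need not. For this group, Jianing Yang \cite[Theorem 3.13]{yang} found a necessary and sufficient condition, extending the case $n=2$ due to Green and Matignon \cite[Theorem 5.1]{GM}. The purpose of this paper is to give a simpler proof of that result, which we state in full in Section \ref{criterion} (Theorem \ref{main}).

\begin{theorem}[Yang; informal version]
Let $k[[z]]/k[[t]]$ be a $(\Z/p)^n$-extension, generated by $\Z/p$-subextensions $k[[z]]^{G_1},\ldots,k[[z]]^{G_n}$ whose conductors $m_1+1\leq\cdots\leq m_n+1$ are as small as possible. It lifts to characteristic $0$ exactly when $p^{n-i}$ divides $m_i+1$ for all $i$ and these subextensions have lifts whose branch loci $B_1,\ldots,B_n$ meet in prescribed numbers of points.
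\end{theorem}

The proof in \cite{yang} determines the ramification jumps by two inductions with Herbrand's function, and evaluates the special and generic differents in closed form. Necessity requires a third induction, which starts from the theorem of Green and Matignon. Both directions invoke the different criterion for good reduction.

We replace these computations by one observation. Give each $\sigma\neq1$ in $G$ the weight $\ord_z(\sigma z-z)/(p^n-p^{n-1})$, and write $\mu(S)$ for the total weight of a set $S$. Then Yang's conditions on the branch loci are
\begin{equation}\label{venn}
\Bigl|\bigcap_{j\in J}B_j\Bigr|=\mu\Bigl(\bigcap_{j\in J}(G\setminus G_j)\Bigr)\qquad\text{for all nonempty }J\subseteq\{1,\ldots,n\}
\end{equation}
(Section \ref{condtype}). In a lift, the two sides of \eqref{venn} count the same fixed points. Conversely, \eqref{venn} implies the same equality for unions, and this is exactly what the compositum of the $n$ lifts needs in order to be smooth (Sections \ref{keylemmas} and \ref{mainthm}). No ramification jump is computed and neither different is evaluated. We use no induction, no upper numbering and no earlier lifting theorem, and we prove the one case of the different criterion that we need.

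\section{The Lifting Problem and Elementary Abelian Groups}

We write $R$ for the ring of integers in a finite extension $K$ of $\Frac W(k)$, and $\pi$ for a uniformizer of $R$. The ring $R$ may be enlarged at any time. Besides basic commutative algebra and Weierstrass preparation, we use only the textbook properties of differents and discriminants in \cite[Chapters III and IV]{serre}.

\subsection{The Local Lifting Problem}
By the local-global principle \cite{garuti,GM}, lifting a cover of curves comes down to the following question at each ramification point.

\begin{question}[\textbf{The local lifting problem}]
Let a finite group $G$ act faithfully on the $k$-algebra $k[[z]]$, with ring of invariants $k[[t]]$. Is this action the reduction modulo $\pi$ of an action on the $R$-algebra $R[[Z]]$, for some $R$?
\end{question}

We call such an action on $R[[Z]]$ a \textit{lift}. Lifts pass to quotients, by a standard argument going back to Samuel \cite{samuel}.

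\begin{lemma}\label{quotient}
For any lift and any subgroup $H\subseteq G$, the ring $R[[Z]]^H$ is a power series ring $R[[W]]$ with reduction $k[[z]]^H$, and $R[[Z]]$ is free of rank $|H|$ over it.
\end{lemma}

\begin{proof}
Put $W=\prod_{\sigma\in H}\sigma Z$. Its reduction $w$ has order $|H|$ in $z$. Hence $k[[z]]$ is free of rank $|H|$ over $k[[w]]$, and by completeness so is $R[[Z]]$ over $R[[W]]$. Both subrings are normal and fixed by $H$, so by comparing degrees they are the rings of invariants.
\end{proof}

In particular $R[[Z]]^G=R[[T]]$, where we may take $T$ to reduce to $t$. We also call the extension $R[[Z]]/R[[T]]$ a lift of $k[[z]]/k[[t]]$.

\begin{definition}
The \textit{branch locus} of a lift is the set of height one primes of $R[[T]]$ that ramify in $R[[Z]]$. It does not contain $(\pi)$. After enlarging $R$, its elements have the form $(T-b)$ with $b\in\pi R$, and we call these $b$ the \textit{branch points}.
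\end{definition}

Now let $G$ be abelian. A lift makes $G$ act on the open disc $D=\{x\in\bar K:|x|<1\}$ by $x\mapsto(\sigma Z)(x)$, and the orbits are the fibers of $T:D\to D$. The \textit{inertia group} at $b$ is the stabilizer of any point above $b$. Thus $b$ is a branch point of $R[[Z]]^H/R[[T]]$ if and only if its inertia group is not contained in $H$.

\subsection{Earlier Results}
The local lifting problem has a positive answer for cyclic groups, by Obus-Wewers \cite{OW} and Pop \cite{pop}. For $(\Z/p)^n$, Matignon \cite{mat} constructed liftable actions for all $p$ and $n$. In the other direction, Bertin \cite{bertin} obtained an obstruction to lifting by counting fixed points, which Chinburg, Guralnick and Harbater \cite{CGH} studied for general groups. The congruences in Yang's criterion already follow from this obstruction, as recalled in \cite[Section 1]{pagot}. Pagot \cite{pagot} has used the criterion to show that a $(\Z/2)^3$-extension lifts if and only if $4$ divides $m_1+1$.

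\section{Proof of the Branch Cycle Criterion}\label{criterion}

From now on $G=(\Z/p)^n$, we fix a $G$-extension $k[[z]]/k[[t]]$, and we put
$$N=(p-1)p^{n-1}.$$
We first express the numbers in the criterion as weights of subsets of $G$. We then prove two lemmas comparing weights with numbers of branch points, one for each direction of the theorem.

\subsection{Ramification Weights}
For $\sigma\in G$ let $\iota(\sigma)=\ord_z(\sigma z-z)$, with $\iota(1)=\infty$. For integers $s\geq0$, the ramification groups $\Gamma_s=\{\sigma\in G:\iota(\sigma)>s\}$ form a decreasing chain of subgroups.

\begin{definition}
The \textit{weight} of a subset $S\subseteq G\setminus\{1\}$ is
\begin{equation}\label{weight}
\mu(S)=\frac1N\sum_{\sigma\in S}\iota(\sigma)=\frac1N\sum_{s\geq0}|\Gamma_s\cap S|.
\end{equation}
\end{definition}

If $H\subset G$ has index $p$, then $k((z))^H/k((t))$ has an equation $y^p-y=f(1/t)$, with $f$ a polynomial of degree $m$ prime to $p$. Its \textit{conductor} is $c(H)=m+1$, and its different has degree $(p-1)c(H)$ \cite[IV.1, Proposition 4, and IV.2, Exercise 5]{serre}. The next lemma is Hilbert's different formula in our notation.

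\begin{lemma}\label{hilbert}
The different of $k[[z]]/k[[t]]$ has degree $N\mu(G\setminus\{1\})$. For every subgroup $H$ of index $p$, we have $c(H)=\mu(G\setminus H)$.
\end{lemma}

\begin{proof}
For any subgroup $H$, the element $z$ generates $k[[z]]$ as an algebra over $k[[z]]^H$. So the different of this extension is generated by $\prod_{\sigma\in H\setminus\{1\}}(z-\sigma z)$, which has order $N\mu(H\setminus\{1\})$. Taking $H=G$ gives the first claim. If $H$ has index $p$, the different of $k[[z]]^H/k[[t]]$ has order $p^{n-1}(p-1)c(H)=Nc(H)$ in $z$. Differents multiply in towers, so $\mu(G\setminus\{1\})=\mu(H\setminus\{1\})+c(H)$.
\end{proof}

\subsection{Conductor Type}\label{condtype}
The fixed fields of $n$ subgroups of index $p$ are linearly disjoint if and only if the subgroups have trivial intersection. So \cite[Definition 3.6]{yang} reads as follows.

\begin{definition}\label{type}
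Among all $n$-tuples of index $p$ subgroups with trivial intersection, let $(G_1,\ldots,G_n)$ be one for which $(c(G_1),\ldots,c(G_n))$ is lexicographically least, and write $c(G_i)=m_i+1$. The extension then has \textit{conductor type} $(m_1+1,\ldots,m_n+1)$ with respect to $G_1,\ldots,G_n$.
\end{definition}

Since the subgroups can be reordered, minimality forces $m_1\leq\cdots\leq m_n$. Fix such $G_1,\ldots,G_n$, and choose $\F_p$-linear coordinates $x_1,\ldots,x_n$ on $G$ with $G_j=\{x_j=0\}$. For nonempty $J\subseteq\{1,\ldots,n\}$, put
$$U_J=\bigcap_{j\in J}(G\setminus G_j)=\{x_j\neq0\text{ for all }j\in J\}.$$

\begin{lemma}\label{weights}
If $i=\min J$, then $\mu(U_J)=(m_i+1)(1-1/p)^{|J|-1}$.
\end{lemma}

\begin{proof}
We claim that each $\Gamma_s$ is one of the subgroups $M_l=\{x_1=\cdots=x_l=0\}$, $0\leq l\leq n$. Take $l$ maximal with $\Gamma_s\subseteq M_l$, and suppose that the inclusion is strict. Then $l<n$ and $\Gamma_s\not\subseteq G_{l+1}$, and some index $p$ subgroup $H$ contains $\Gamma_s$ but not $M_l$. For $u\geq s$, the set $\Gamma_u\setminus H$ is empty. For $u\leq s$, we have $|\Gamma_u\setminus G_{l+1}|=(1-1/p)|\Gamma_u|$, the largest value that an index $p$ subgroup can give. Hence $|\Gamma_u\setminus H|\leq|\Gamma_u\setminus G_{l+1}|$ for all $u$, strictly for $u=s$. By \eqref{weight} and Lemma \ref{hilbert}, $c(H)<c(G_{l+1})$. But $H\not\supseteq M_l$, so the hyperplanes $G_1,\ldots,G_l,H$ are independent, and they can be completed to $n$ hyperplanes with trivial intersection. This contradicts minimality and proves the claim.

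It follows that for every $s$,
$$|\Gamma_s\cap U_J|=(1-1/p)^{|J|-1}\,|\Gamma_s\setminus G_i|.$$
Indeed, write $\Gamma_s=M_l$. If $i\leq l$, both sides are $0$. If $i>l$, the coordinates $x_j$ with $j\in J$ vary freely on $M_l$, and both sides equal $(1-1/p)^{|J|}|M_l|$. Summing over $s$ gives $\mu(U_J)=(1-1/p)^{|J|-1}\mu(G\setminus G_i)$, and $\mu(G\setminus G_i)=m_i+1$ by Lemma \ref{hilbert}.
\end{proof}

\subsection{Key Lemmas}\label{keylemmas}

\begin{lemma}\label{fixed}
In a lift of $k[[z]]/k[[t]]$, the inertia group at every branch point has order $p$. Each subgroup $C$ of order $p$ is the inertia group at exactly $\mu(C\setminus\{1\})$ branch points.
\end{lemma}

\begin{proof}
Suppose that $\sigma\neq1$ fixes $x\in D$. Enlarge $R$ to contain $x$, and put $X=Z-x$. The derivative of $\sigma$ at $x$ is not $1$. Otherwise $\sigma X=X+aX^e+\cdots$ with $a\neq0$ and $e\geq2$, and then $X=\sigma^pX=X+paX^e+\cdots$, which is impossible in characteristic $0$.

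This has two consequences. First, the derivative embeds the stabilizer of $x$ in $\bar K^*$, so the stabilizer is cyclic, of order $p$. Second, the zeros of $\sigma Z-Z$ in $D$ are simple. This series reduces to $\sigma z-z$, so by Weierstrass preparation $\sigma$ has exactly $\iota(\sigma)$ fixed points.

If $\sigma$ generates $C$, these are precisely the points with stabilizer $C$. They form orbits of size $p^{n-1}$, so there are $\iota(\sigma)/p^{n-1}$ branch points with inertia group $C$. Averaging over the $p-1$ generators of $C$ shows that this number is $\mu(C\setminus\{1\})$.
\end{proof}

\begin{lemma}\label{compositum}
Let $A_1,\ldots,A_n$ be lifts of $k[[z]]^{G_1},\ldots,k[[z]]^{G_n}$ over $A=R[[T]]$, and let $B$ be the union of their branch loci. If $|B|=\mu(G\setminus\{1\})$, then the normalization of $A_1\otimes_A\cdots\otimes_AA_n$ is a lift of $k[[z]]/k[[t]]$.
\end{lemma}

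\begin{proof}
We first identify the reduction of the normalization with a subring of $k[[z]]$. The ring $P=A_1\otimes_A\cdots\otimes_AA_n\otimes_AA_{(\pi)}$ is free of rank $p^n$ over the local ring $A_{(\pi)}$, and $G=\prod G/G_i$ acts on it. By linear disjointness, $P/\pi P=\bigotimes_ik((z))^{G_i}=k((z))$, compatibly with $G$. So $P$ is a discrete valuation ring with uniformizer $\pi$, and $L=\Frac P$ is a $G$-Galois extension of $\Frac A$ with $L^{G_i}=\Frac A_i$. The normalization in question is the integral closure $\cO\subseteq P$ of $A$ in $L$. It is a finite $A$-module, and $\cO^G=A$.

If $f\in\cO\cap\pi P$, then the characteristic polynomial of $f/\pi$ has coefficients in $A[1/\pi]\cap A_{(\pi)}=A$, so $f\in\pi\cO$. Thus $\cO/\pi\cO$ is a subring of $k((z))$. It is finite over $k[[t]]$, and it spans $k((z))$ over $k((t))$ because it contains every $k[[z]]^{G_i}$. It is therefore a subring of $k[[z]]$ of finite codimension $\delta$, free of rank $p^n$ over $k[[t]]$. Lift a basis to $\cO$. The lifted elements generate $\cO$ by Nakayama's lemma, and they form an $A$-basis since $\cO$ has rank $p^n$.

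We now look at the discriminant $\Delta\in A$ of this basis in two ways. Its reduction $\bar\Delta$ is the discriminant of $\cO/\pi\cO$, which is that of $k[[z]]$ times the square of a determinant of order $\delta$. By Lemma \ref{hilbert},
$$\ord_t\bar\Delta=N\mu(G\setminus\{1\})+2\delta.$$
In particular $\pi\nmid\Delta$. Every other height one prime of $A$ has residue characteristic $0$, so it is at most tamely ramified in $L$, with cyclic inertia group. This group is nontrivial if and only if some $G_i$ fails to contain it, that is, if and only if the prime is $(T-b)$ with $b\in B$. In that case the group has order $p$, and by tameness $\Delta$ vanishes there to order $p^{n-1}(p-1)=N$. Since $A$ is factorial, $\Delta$ is a unit times $\prod_{b\in B}(T-b)^N$, so
$$\ord_t\bar\Delta=N|B|.$$

The hypothesis now gives $\delta=0$, that is, $\cO/\pi\cO=k[[z]]$. As $\cO$ is complete and has no $\pi$-torsion, we get $\cO=R[[Z]]$ for any $Z\in\cO$ reducing to $z$.
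\end{proof}

\begin{remark}
Both lemmas are special cases of known principles, proved here to keep the argument self-contained. Lemma \ref{fixed} is the count behind Bertin's obstruction \cite{bertin}, and $\mu(C\setminus\{1\})$ is the constant $b_C$ of \cite[Section 2]{CGH}. The discriminant argument in Lemma \ref{compositum} is the usual one behind the different criterion of Kato \cite[Section 5]{kato} and Green-Matignon \cite[Section 3.4]{GM}. The simplification comes from Lemma \ref{weights}, which puts the criterion in a form to which these principles apply directly.
\end{remark}

\subsection{Main Theorem}\label{mainthm}
We can now prove \cite[Theorem 3.13]{yang}.

\begin{theorem}[Branch cycle criterion]\label{main}
Let $k[[z]]/k[[t]]$ be an extension with group $G=(\Z/p)^n$, of conductor type $(m_1+1,\ldots,m_n+1)$ with respect to $G_1,\ldots,G_n$. The action of $G$ lifts to $R[[Z]]$, for some $R$, if and only if
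\begin{enumerate}
\item[(i)] $m_i\equiv-1\pmod{p^{n-i}}$ for $1\leq i\leq n-1$, and
\item[(ii)] the extensions $k[[z]]^{G_1},\ldots,k[[z]]^{G_n}$ of $k[[t]]$ have lifts over $R[[T]]$, for some $R$, whose branch loci $B_1,\ldots,B_n$ satisfy
$$\Bigl|\bigcap_{j\in J}B_j\Bigr|=\frac{(\min_{j\in J}m_j+1)(p-1)^{|J|-1}}{p^{|J|-1}}$$
for every nonempty $J\subseteq\{1,\ldots,n\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{weights}, the equation in (ii) says that $|\bigcap_{j\in J}B_j|=\mu(U_J)$.

Suppose that the action lifts. By Lemma \ref{quotient}, $R[[Z]]^{G_j}$ is a lift of $k[[z]]^{G_j}$; let $B_j$ be its branch locus. A branch point with inertia group $C$ lies in $\bigcap_{j\in J}B_j$ if and only if $C\not\subseteq G_j$ for all $j\in J$. Since $C$ has order $p$, this means that $C\setminus\{1\}\subseteq U_J$. The set $U_J$ is the disjoint union of the sets $C\setminus\{1\}$ that it contains, where $C$ runs over subgroups of order $p$. So Lemma \ref{fixed} gives $|\bigcap_{j\in J}B_j|=\mu(U_J)$, which is (ii). Taking $J=\{i,\ldots,n\}$ shows that $(m_i+1)(p-1)^{n-i}/p^{n-i}$ is an integer, which is (i).

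Conversely, suppose that (ii) holds. Applying inclusion-exclusion to cardinalities and then to weights, we get
$$\Bigl|\bigcup_{j=1}^nB_j\Bigr|=\sum_{J\neq\emptyset}(-1)^{|J|-1}\mu(U_J)=\mu\Bigl(\bigcup_{j=1}^n(G\setminus G_j)\Bigr)=\mu(G\setminus\{1\}).$$
The action therefore lifts, by Lemma \ref{compositum}.
\end{proof}

Yang notes that the criterion can be rephrased by counting branch points with a given inertia group, and lists these counts for $(\Z/2)^3$ \cite[Examples 3.14 and 3.15]{yang}. By Lemma \ref{fixed} they are the weights, and they are easy to find from the conductors.

\begin{example}
Consider a $(\Z/2)^3$-extension of type $(4,4,2r)$ with $r\geq3$. By the proof of Lemma \ref{weights}, all elements of $M_{i-1}\setminus M_i$ have the same weight $w_i$. The equations $\mu(G\setminus G_i)=m_i+1$ read
$$4w_1=4,\qquad 2w_1+2w_2=4,\qquad 2w_1+w_2+w_3=2r,$$
so $(w_1,w_2,w_3)=(1,1,2r-3)$. Every lift therefore has $2r-3$ branch points with inertia group $G_1\cap G_2$, and one for each of the other six subgroups of order $2$. The total, $2r+3$, agrees with the lifts constructed in \cite[Proposition 5.9]{yang}.
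\end{example}

\end{document}
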